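# Asymptotic stability of soliton families in non-$\mathcal{PT}$-symmetric complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear Schrödinger equations with complex potentials $g^2(x)+ig'(x)$ carry continuous families of solitons even without $\mathcal{PT}$ symmetry. We study the nonlinear stability of these families in one dimension. Under a spectral condition on the linearization at a soliton or a linear mode, we prove that a family passes through that state and attracts all nearby solutions. The perturbation decays like $t^{-1/2}$ and acquires a logarithmic phase shift. Every smooth real nonlinearity is allowed, including the cubic one. The stability theorem also covers soliton families in all other rapidly decaying complex potentials, in particular $\mathcal{PT}$-symmetric ones. We verify the spectral condition analytically for an explicit class of asymmetric single-hump functions $g$ on a nonzero background. For these potentials, every small solution resolves into a member of the family plus radiation.

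## 1. Introduction

In a conservative wave equation, the stability of a soliton can often be deduced from the conserved power and energy. In a strongly dissipative equation, it usually follows from a spectral gap. A nonlinear Schrödinger (NLS) equation with localized gain and loss offers neither tool. Power and energy vary in time, and the continuous spectrum of the linearization is neutral.

Such equations can nevertheless have continuous families of solitons. This is familiar for $\mathcal{PT}$-symmetric potentials, and it was found numerically for asymmetric Wadati potentials $g^2+ig'$ in [2, 3]. Nixon and Yang [1] used a constant of motion from [3] to calculate perturbatively how these families bifurcate from linear modes. Yang [4] later used a conservation law to construct perturbation series to all orders. Linear stability has been examined numerically in [5] and, recently, in [6]. Yang and Nixon [5] posed nonlinear stability as an open question for both Wadati and $\mathcal{PT}$-symmetric potentials. We know of no earlier theorem that answers it.

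We consider three questions. (1) Do exact families underlie the perturbation series? (2) Does a perturbed soliton stay near its family and converge to it? (3) Can the hypotheses be checked for concrete potentials without computation?

The first question has a short answer, based on the conservation law used in [4]. We give it in Section 3 because the stability proof needs it.

The answer to the second question is our main result, Theorem 1. A family is asymptotically stable whenever the linearization has a two-dimensional generalized kernel and no growing modes, internal modes or resonances. The gain and loss need not be small, and the soliton may have any amplitude.

For the third question, Theorem 2 gives explicit integral conditions on $g$ under which the bifurcating family attracts all small solutions.

For real potentials, the closest results are those of Mizumachi [8], for supercritical powers, and Chen [9], for small solitons of the cubic equation. Results without a potential include [7, 10, 11]. All of them concern Hamiltonian equations. We take the freezing of the linearization at the final time from [7], the complex soliton parameter from [12], and the treatment of the cubic term from [13]. Smoothing estimates and the Fourier transform in time also appear in [8, 9]. Our main tool is an estimate for $t$ times the radiation, in a norm weakened at the two edges of the continuous spectrum. It requires only resolvent bounds, so neither self-adjointness nor an eigenfunction expansion is needed.

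## 2. Preliminaries

We study
$$i\Psi_t+L\Psi+\mathcal N(\Psi)=0,\qquad L=\partial_x^2+V(x),\qquad \mathcal N(u)=G(|u|^2)u. \tag{1}$$
Here $V$ is a complex Schwartz function, and $G$ is smooth and real with $G(0)=0$. We put $\sigma=G'(0)$. A *Wadati potential* is
$$V=g^2+ig'-g_0^2, \tag{2}$$
where $g_0$ is a real constant and $g-g_0$ is a real Schwartz function. Subtracting $g_0^2$ only shifts the propagation constant.

Let $\langle x\rangle=(1+x^2)^{1/2}$, $H^j_n=\{f:\langle x\rangle^nf\in H^j\}$ and $L^2_n=H^0_n$. We write $\mathcal F$ for the unitary Fourier transform in $x$, and
$$\Sigma=H^1\cap L^2_1,\qquad X=H^1_{-4},\qquad J=x+2it\partial_x,\qquad \|f\|_J=\|f\|_2+\|Jf\|_2 .$$
The initial time is $t=1$. By the usual contraction argument, (1) is locally well posed in $\Sigma$, and a solution continues while its $H^1$ norm stays bounded.

A soliton is a solution $e^{i\mu t}\psi(x)$ with $\mu>0$, $\psi\in H^2$ and
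$$L\psi+\mathcal N(\psi)=\mu\psi. \tag{3}$$
Such a $\psi$ decays exponentially with all its derivatives. The linearization at $\psi$ is the real-linear operator
$$\mathcal Af=i(L-\mu)f+iD\mathcal N(\psi)f .$$
On pairs $(f,\bar f)$ it acts as $i\mathcal H$, where
$$\mathcal H=\begin{pmatrix}L-\mu+\alpha&\beta\\-\bar\beta&-(\bar L-\mu+\alpha)\end{pmatrix}.$$
Here $\bar L=\partial_x^2+\bar V$, $\alpha=G(|\psi|^2)+|\psi|^2G'(|\psi|^2)$ and $\beta=\psi^2G'(|\psi|^2)$. The essential spectrum of $\mathcal H$ is $(-\infty,-\mu]\cup[\mu,\infty)$.

For $\operatorname{Im}\tau<0$, let $\kappa_1=\sqrt{\mu+\tau}$ and $\kappa_2=\sqrt{\mu-\tau}$ have positive real parts, and extend them continuously to real $\tau$. A solution of $\mathcal Hf=\tau f$ is *outgoing* if $f_j=c_j^\pm e^{-\kappa_j|x|}+o(1)$ as $x\to\pm\infty$, for $j=1,2$.

Fix a solution $(\psi_*,\mu_*)$ of (3). We allow $\psi_*=0$, which will represent a linear mode with eigenvalue $\mu_*$. We make two assumptions on the corresponding operator $\mathcal H$.

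**Assumption 1.** Zero is an eigenvalue of algebraic multiplicity two.

**Assumption 2.** There is no nonzero outgoing solution with $\operatorname{Im}\tau\le0$ and $\tau\ne0$.

Assumption 2 excludes growing modes, undamped internal modes and resonances, including resonances at the edges $\pm\mu_*$. Damped modes are permitted.

A *soliton family through* $(\psi_*,\mu_*)$ is a smooth map $z\mapsto(Q[z],E[z])\in H^2_{10}\times\mathbb R$ into solutions of (3), defined for complex $z$ with $|z|$ near some $z_*\ge0$. We require that the real derivative $DQ[z]$ be injective, and that
$$Q[z_*]=\psi_*,\quad E[z_*]=\mu_*,\quad Q[e^{i\gamma}z]=e^{i\gamma}Q[z],\quad E[e^{i\gamma}z]=E[z].$$

**Theorem 1.** *Let Assumptions 1 and 2 hold, and suppose that a soliton family passes through $(\psi_*,\mu_*)$. For the potentials (2), such a family always exists. There are $\epsilon_0,C>0$ with the following property. If*
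$$\big||z_0|-z_*\big|\le\epsilon_0,\qquad \epsilon:=\|\Psi(1)-Q[z_0]\|_\Sigma\le\epsilon_0,$$
*then the solution exists for all $t\ge1$, and $\Psi=Q[z(t)]+\eta$ with*
$$\big||z(t)|-|z_0|\big|+\|\eta(t)\|_{H^1}+t^{1/2}\|\eta(t)\|_\infty\le C\epsilon. \tag{4}$$
*Moreover, there are $z_+\in\mathbb C$ and $a_+\in L^\infty(\mathbb R)$ such that*
$$|z(t)-e^{iE[z_+]t}z_+|\le C\epsilon^2t^{-2/5} \tag{5}$$
*and, uniformly in $\xi=x/2t$,*
$$\eta=\frac{e^{ix^2/4t}}{\sqrt{2it}}\,a_+(\xi)\exp\Big(\frac{i\sigma}{2}|a_+(\xi)|^2\log t\Big)+O(\epsilon t^{-3/5}). \tag{6}$$

Estimate (4) gives orbital stability, and (5)–(6) give asymptotic stability. Below, constants are independent of time and of $z$, provided $|z|$ is close to $z_*$.

## 3. Bifurcation of soliton families

Off its spectrum, the resolvent of $\mathcal H$ maps $L^2_n$ to $H^2_n$ for every real $n$, and $H^{-1}$ to $H^1$. This is clear for the constant-coefficient part. It extends to $\mathcal H$ by applying the resolvent identity twice, because the remaining coefficients decay rapidly.

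**Lemma 1.** *For a potential (2), Assumption 1 implies that a soliton family passes through $(\psi_*,\mu_*)$.*

*Proof.* Let $M=-i\partial_x+g$. Then $L=-(-i\partial_x-g)M-g_0^2$, so $ML=\bar LM$ is symmetric. Also,
$$\operatorname{Im}\big(\overline{M\psi}\,\mathcal N(\psi)\big)=\tfrac12G(|\psi|^2)(|\psi|^2)_x$$
is a total derivative. Hence
$$\operatorname{Im}\int\overline{M\psi}\,\big(L\psi+\mathcal N(\psi)-\mu\psi\big)\,dx=0\qquad(\psi\in H^2,\ \mu\in\mathbb R). \tag{7}$$
The operator $M$ is injective on $H^1$, since $M\psi=0$ makes $|\psi|$ constant.

First let $\psi_*=0$. Then $\mu_*$ is an algebraically simple eigenvalue of $L$, so its eigenfunction can be normalized by $\int\phi^2=1$. For small real $s$, the implicit function theorem solves
$$L\varphi+G(s|\varphi|^2)\varphi=E\varphi,\qquad\int\phi\varphi=1,$$
for $(\varphi,E)\in H^2_{10}\times\mathbb C$ near $(\phi,\mu_*)$. Put $Q[z]=z\varphi$ with $s=|z|^2$. Then
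$$E[z]=\mu_*+\sigma|z|^2\int|\phi|^2\phi^2\,dx+O(|z|^4). \tag{8}$$
By (7), $\operatorname{Im}E\int\overline{M\varphi}\,\varphi=0$. Since $ML=\bar LM$, we have $\overline{M\phi}=c\phi$ with $c\ne0$. Thus $\int\overline{M\phi}\,\phi=c\ne0$, and $E$ is real for small $z$.

Now let $\psi_*\ne0$. Let $i\psi_*,\psi_1$ be a real basis of the generalized kernel of $\mathcal A$, and let $K$ be the complementary spectral subspace. As in the continuation of periodic orbits of conservative systems [14], we add a real parameter $\lambda$ and solve
$$i\big(L\psi+\mathcal N(\psi)-\mu\psi\big)+\lambda M\psi_*=0,\qquad\psi=\psi_*+s\psi_1+f,\quad f\in K\cap H^2_{10}.$$
The derivative in $(f,\mu)$ is an isomorphism onto the hyperplane $(K\cap L^2_{10})\oplus\mathbb Ri\psi_*$. Differentiating (7) shows that $M\psi_*$ is orthogonal to this hyperplane in the real $L^2$ inner product. So the implicit function theorem gives $(f,\mu,\lambda)$ as smooth functions of $s$.

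Pairing the equation with $M\psi$ and using (7) gives $\lambda=0$. Finally, put $s=|z|-1$, $Q[z]=z\psi/|z|$ and $E[z]=\mu$. $\Box$

**Remark 1.** If $V$ is $\mathcal{PT}$-symmetric and $\psi_*=0$, uniqueness in the first construction also makes $E$ real; see [15]. Theorem 1 therefore covers these families under the same assumptions.

## 4. Stability of soliton families

In this section $V$ is any complex Schwartz function for which the hypotheses of Theorem 1 hold. Write $\mathcal A_z$ and $\mathcal H_z$ for the linearizations at $(Q[z],E[z])$. Let $\Pi_z$ be the Riesz projection of $\mathcal A_z$ for a small fixed circle about zero. It has real rank two and is smooth in $z$. We use the same symbol for its action on pairs.

Differentiating (3), and using $DQ[z](iz)=iQ[z]$, gives
$$\mathcal A_zDQ[z]\zeta=(DE[z]\zeta)\,DQ[z](iz),\qquad\zeta\in\mathbb C.$$
Since $DE[z](iz)=0$, it follows that $\mathcal A_z^2DQ[z]=0$. Hence
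$$\Pi_z=DQ[z]\,\ell_z,\qquad \ell_zDQ[z]=1,$$
for a real-linear map $\ell_z$ into $\mathbb C$. By the contour formula for $\Pi_z$, this map is bounded on $L^2_{-8}$ and on $H^{-1}$, and is smooth in $z$.

### 4.1 A norm adapted to the spectral edges

Fix $\mu$ near $\mu_*$, and let
$$m(\tau)=\min(1,|\tau-\mu|,|\tau+\mu|)^{1/4}.$$
Let $B$ be one of the spaces $H^j_n$. For a $B$-valued function $F(t)$, write $\hat F(\tau)=\int e^{-i\tau t}F(t)\,dt$ and define
$$\|F\|_{Y(B)}=\|m\hat F\|_{L^2(\mathbb R;B)},\qquad [F]_{T,B}=\|t\,1_{[1,T]}F\|_{Y(B)}.$$
Clearly $[F]_{T,B}\le C\|tF\|_{L^2(1,T;B)}$.

**Lemma 2.** *(a) Multiplication by the indicator of an interval is bounded on $Y(B)$, uniformly in the interval.*

*(b) If $P(t):B\to B'$ is a $C^1$ family of bounded real-linear operators, then*
$$[PF]_{T,B'}\le C\Big(\|P(T)\|+\int_1^T\|\dot P\|\,dt\Big)[F]_{T,B}.$$

*(c) For $1\le t_0\le T$,*
$$\int_{t_0}^T\|F\|_B\,dt+\Big(\int_{t_0}^Tt\|F\|_B^2\,dt\Big)^{1/2}\le Ct_0^{-1/4}[F]_{T,B}.$$

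*Proof.* The Hilbert transform is bounded on a weighted $L^2$ space if the product of the averages of the weight and its reciprocal over intervals is bounded. Its norm depends only on that bound [16]. The weight $m^2$ has this property uniformly in $\mu$, because its two zeros have order $1/2$. Multiplication by $1_{[s,\infty)}$ acts on $\hat F$ as a combination of the identity and the Hilbert transform conjugated by $e^{is\tau}$. Expanding in an orthonormal basis of $B$ proves (a).

Since $m$ is even, complex conjugation is an isometry of $Y(B)$. So constant real-linear operators act boundedly. Now (b) follows from (a) and
$$P(t)=P(T)-\int_1^T1_{[1,s]}(t)\dot P(s)\,ds .$$

For (c), split the transform of $t1_{[1,T]}F$ into its parts near $\pm\mu$ and the rest. The Sobolev embedding $\dot H^{1/4}\subset L^4$ gives
$$t1_{[1,T]}F=F_1+F_2,\qquad\|F_1\|_{L^2(\mathbb R;B)}+\|F_2\|_{L^4(\mathbb R;B)}\le C[F]_{T,B}.$$
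On $(t_0,\infty)$, the norms of $t^{-1}$ in $L^2\cap L^{4/3}$ and of $t^{-1/2}$ in $L^\infty\cap L^4$ are $O(t_0^{-1/4})$. Hölder's inequality gives (c). $\Box$

### 4.2 Linear estimates

Below, $N$ is a forcing term in $C([1,T];\Sigma)$, and $F$ is a spatially localized forcing term.

**Lemma 3.** *Let $u\in C([1,T];\Sigma)$ solve $u_t=i(\partial_x^2-\mu)u+N+F$. Put $D=\|u(1)\|_J+\int_1^T\|N\|_J\,dt$. Then*

*(a) $\|u(T)\|_J\le D+C[F]_{T,H^1_4}$;*

*(b) if $F=0$ and $u$ is odd in $x$, then $[u]_{T,X}\le CD$.*

*Proof.* Let $S(t)=e^{it(\partial_x^2-\mu)}$. Since $J$ commutes with the free equation, $Ju$ solves it with forcing $JN+xF+2itF_x$. By Lemma 2(c), the $L^1_tL^2_x$ norms of $F$ and $xF$ are at most $C[F]_{T,H^1_4}$.

For the remaining term put $\Phi=t1_{[1,T]}F$. We use $|\mathcal Ff(k)|\le C\langle k\rangle^{-1}\|f\|_{H^1_4}$ and substitute $\tau=-\mu-k^2$, for which $m(\tau)^2=\min(1,|k|)$. This gives
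$$\Big\|\int S(-t)\Phi_x\,dt\Big\|_2^2\le C\int\frac{k^2}{\langle k\rangle^2}\|\hat\Phi(-\mu-k^2)\|_{H^1_4}^2\,dk\le C\int m^2\|\hat\Phi\|_{H^1_4}^2\,d\tau .$$
Duhamel's formula proves (a).

Part (b) rests on the smoothing calculation of [17]. For fixed $x$, the time transform of $S(t)f$ is supported on $\tau=-\mu-k^2$, $k\ge0$. There it is a constant multiple of $k^{-1}\sum_\pm e^{\pm ikx}\mathcal Ff(\pm k)$. As $m^2\le k$ and $|d\tau|=2k\,dk$,
$$\|S(\cdot)f\|_{Y(L^2_{-1})}\le C\|f\|_2 .$$
By Duhamel's formula, Lemma 2(a) and Minkowski's inequality, both $1_{[1,T]}u$ and $1_{[1,T]}Ju$ have norm at most $CD$ in $Y(L^2_{-1})$.

The identity $2itu_x=Ju-xu$ now gives $[u_x]_{T,L^2_{-2}}\le CD$. Since $u$ is odd, $u=\int_0^xu_x$. This integration is bounded from $L^2_{-2}$ to $X$, which proves (b). $\Box$

In the next two lemmas, $\mu=E[z]$.

**Lemma 4.** *The operator $R(\tau)=(\mathcal H_z-\tau)^{-1}(1-\Pi_z):L^2_4\to X$ is analytic for $\operatorname{Im}\tau<0$ and continuous up to the real axis, with $\|R\|\le C$. For real $\tau\ne\pm\mu$, it satisfies $\|R'(\tau)\|\le Cm(\tau)^{-2}$.*

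*Proof.* On a small disc $|\tau|\le c$, the operator $R$ is analytic and uniformly bounded from $L^2$ to $H^2$. Since $1-\Pi_z$ is bounded on $L^2_4$, it remains to estimate $(\mathcal H_z-\tau)^{-1}$ for $|\tau|\ge c$.

We compare with the self-adjoint operator $L_0=\partial_x^2-e^{-x^2}$. For $\operatorname{Re}\kappa\ge0$ it has Jost solutions $e^{\mp\kappa x}j_\pm(x,\kappa)$. The classical Volterra estimates [18] give
$$|\partial_\kappa^lj_\pm|+|\partial_\kappa^l\partial_xj_\pm|\le C\langle x\rangle^{1+l},\qquad l=0,1.$$
The potential is real and repulsive, so the Wronskian $W_0$ has no zeros in this closed half-plane. Moreover $W_0=2\kappa+O(1)$ and $W_0'=O(1)$.

For $x>y$, the kernel of $(L_0-\kappa^2)^{-1}$ is $-e^{-\kappa(x-y)}j_+(x)j_-(y)/W_0$, and it is symmetric in $x,y$. This kernel, its $x$-derivative and their $\kappa$-derivatives are $O(\langle x\rangle^2\langle y\rangle^2)$. The kernel itself gains a factor $\langle\kappa\rangle^{-1}$. Therefore
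$$R_0(\tau)=\operatorname{diag}\big((L_0-\kappa_1^2)^{-1},\,-(L_0-\kappa_2^2)^{-1}\big)$$
has the properties claimed for $R$.

Write $\mathcal H_z=\operatorname{diag}(L_0-\mu,\,\mu-L_0)+\mathcal V$. Then
$$(\mathcal H_z-\tau)^{-1}=R_0(1+\mathcal VR_0)^{-1}. \tag{9}$$
The operator $\mathcal VR_0$ maps $L^2_4$ into $H^1_5$, so it is compact on $L^2_4$. It is norm continuous in $(\tau,z)$ and tends to zero as $|\tau|\to\infty$.

If $(1+\mathcal VR_0)f=0$ with $f\ne0$, the kernel formula shows that $R_0f$ is a nonzero outgoing solution. At $z=z_*$ this contradicts Assumption 2. By the Fredholm alternative, continuity and phase invariance, $(1+\mathcal VR_0)^{-1}$ is uniformly bounded for $\operatorname{Im}\tau\le0$, $|\tau|\ge c$ and $|z|$ near $z_*$. Formula (9) and its derivative give the claim. $\Box$

The next lemma is the key estimate. It gains a factor $t$ locally in space, although $N$ is not localized.

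**Lemma 5.** *Let $v\in C([1,T];\Sigma)$ solve $v_t=\mathcal A_zv+N+F$ with $z$ fixed. Put $n(t)=t\|N(t)\|_{L^2(-1,1)}$. Then*
$$[(1-\Pi_z)v]_{T,X}\le C\Big(\|v(1)\|_\Sigma+[F]_{T,L^2_4}+\int_1^T\|N\|_J\,dt+\|n\|_{L^1(1,T)}+\|n\|_{L^2(1,T)}\Big).$$

*Proof.* Call the quantity in parentheses $D$. We first remove the nonlocalized terms by subtracting odd free waves.

Let $\omega$ be a smooth odd function equal to $\operatorname{sgn}x$ for $|x|\ge1$. Subscripts $o$ and $e$ denote odd and even parts. Let $v_1$ solve the free equation of Lemma 3 with data $v_o(1)$ and forcing $N_o$. Let $v_2$ solve it with data $\omega v_e(1)$ and forcing $\omega N_e$. Both are odd. Since $J$ anticommutes with reflection and $J(\omega N_e)=\omega JN_e+2it\omega'N_e$, Lemma 3(b) gives
$$[v_1]_{T,X}+[v_2]_{T,X}\le CD .$$

Next let $\chi(t,x)$ be smooth and compactly supported, with $\chi(1,x)=1$ for $|x|\le1$. Put
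$$v_3=\chi\,S(t-1)\big((1-\omega^2)v_e(1)\big).$$
This function has fixed compact support, and $\|v_3\|_{H^1}+\|(\partial_t-\mathcal A_z)v_3\|_2\le CD$.

The remainder $w=v-v_1-\omega v_2-v_3$ satisfies $w(1)=0$ and $w_t=\mathcal A_zw+\tilde F$, where
$$\tilde F=F+(1-\omega^2)N_e+\mathcal W(v_1+\omega v_2)+2i\omega'\partial_xv_2+i\omega''v_2-(\partial_t-\mathcal A_z)v_3 .$$
Here $\mathcal W=\mathcal A_z-i(\partial_x^2-\mu)$ is bounded from $X$ to $H^1_4$. Hence $[\tilde F]_{T,L^2_4}\le CD$.

Set $\tilde F=0$ outside $[1,T]$. Continue $w$ by its equation for $t>T$ and by zero for $t<1$. Let $\mathbf w$ and $\mathbf F$ be the pairs formed from $(1-\Pi_z)w$ and $\tilde F$. Since $w$ grows at most exponentially,
$$\hat{\mathbf w}(\tau)=iR(\tau)\hat{\mathbf F}(\tau)$$
for sufficiently negative $\operatorname{Im}\tau$. By Lemma 4, the right side lies in the $X$-valued Hardy space of the lower half-plane. The Paley–Wiener theorem and uniqueness of Laplace transforms show that $\mathbf w\in L^2(\mathbb R;X)$, and that the identity holds for real $\tau$.

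Lemma 4 also makes $R$ locally absolutely continuous on $\mathbb R$. Differentiating in $\tau$,
$$\|t\mathbf w\|_{Y(X)}\le C\|t\mathbf F\|_{Y(L^2_4)}+C\|m^{-1}\hat{\mathbf F}\|_{L^2(\mathbb R;L^2_4)}.$$
As $m^{-2}-1$ is integrable, the last term is bounded by the norms of $\mathbf F$ in $L^1(\mathbb R;L^2_4)$ and $L^2(\mathbb R;L^2_4)$. These are at most $CD$ by Lemma 2(c). Truncate to $[1,T]$ by Lemma 2(a) and add back $(1-\Pi_z)(v_1+\omega v_2+v_3)$. $\Box$

### 4.3 Modulation equations

We fix the decomposition $\Psi=Q[z(t)]+\eta$ by requiring $\ell_z\eta=0$. Since $\ell_zDQ[z]=1$, the implicit function theorem determines $z(t)$ as long as $\eta$ is small and $|z|$ is near $z_*$. It also gives
$$|z(1)-z_0|+\|\eta(1)\|_\Sigma\le C\epsilon .$$
The function $z$ is $C^1$, because $\Psi$ is $C^1$ with values in $H^{-1}$.

Put $r=\dot z-iE[z]z$. Equation (1) becomes
$$\eta_t=iE\eta+\mathcal A_z\eta+i\mathcal N(\eta)+i\mathcal R-DQ[z]r, \tag{10}$$
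where
$$\mathcal R=\mathcal N(Q+\eta)-\mathcal N(Q)-D\mathcal N(Q)\eta-\mathcal N(\eta).$$
As a smooth function of $(Q,\eta)$, $\mathcal R$ vanishes at $Q=0$ and vanishes to second order at $\eta=0$. Hence, for $\|\eta\|_\infty\le1$,
$$|\mathcal R|\le C|Q||\eta|^2,\qquad\|\mathcal R\|_{H^1_4}\le C\|\eta\|_\infty\|\eta\|_X. \tag{11}$$

Phase invariance gives $(D\ell_z(iz))\eta+\ell_z(i\eta)=i\ell_z\eta=0$. Also $\ell_z\mathcal A_z\eta=0$, because $\Pi_z$ commutes with $\mathcal A_z$. Since $E$ is real, these identities cancel the linear terms when we differentiate $\ell_z\eta=0$. What remains is
$$r=(D\ell_z\,r)\eta+\ell_z\big(i\mathcal N(\eta)+i\mathcal R\big).$$
For small $\eta$ the first term on the right can be absorbed. Thus
$$|r|\le C\big\||\eta|^2\big\|_{L^2_{-8}}\le C\min(\|\eta\|_\infty,\|\eta\|_X)\,\|\eta\|_X. \tag{12}$$
Reality of $E$ also gives
$$\big||z(t_2)|-|z(t_1)|\big|\le\int_{t_1}^{t_2}|r|\,dt. \tag{13}$$

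### 4.4 Proof of Theorem 1

Let $\delta>0$ be a small constant. Suppose that, for $t$ in an interval $[1,T_*]$,
$$\big||z(t)|-z_*\big|+\|\eta\|_{H^1}+t^{1/2}\|\eta\|_\infty+\Big(\int_1^ts\|\eta(s)\|_X^2\,ds\Big)^{1/2}\le\delta. \tag{14}$$
We will improve the right side to $\epsilon_0+C\epsilon$.

*Step 1: freezing the linearization.* Fix $T\le T_*$ and put
$$\mu=E[z(T)],\qquad Z=e^{-i\mu t}z,\qquad v=e^{-i\mu t}\eta .$$
By (13), $|\dot Z|\le|r|+C\int_t^T|r|$. So (12) and (14) give
$$\int_1^T|\dot Z|\,dt\le C\int_1^Tt|r|\,dt\le C\delta^2. \tag{15}$$
Equation (10) reads $v_t=\mathcal A_{Z(T)}v+N+F$, with $N=i\mathcal N(v)$ and
$$F=i\big(D\mathcal N(Q[Z(t)])-D\mathcal N(Q[Z(T)])\big)v+e^{-i\mu t}(i\mathcal R-DQ[z]r).$$
In addition, $\Pi_{Z(T)}v=(\Pi_{Z(T)}-\Pi_{Z(t)})v$.

*Step 2: weighted bounds.* Let $\Lambda(T)=[v]_{T,X}$, which is finite. Lemma 2(b) and (15) control the projection and the first term of $F$. By (11) and (12), the second term has $H^1_4$ norm at most $C\delta t^{-1/2}\|v\|_X$, so Lemma 2(c) controls it. We obtain
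$$[\Pi_{Z(T)}v]_{T,X}+[F]_{T,H^1_4}\le C\delta\Lambda(T).$$
Since $J=2it\,e^{ix^2/4t}\partial_xe^{-ix^2/4t}$, phase invariance gives $|J\mathcal N(v)|\le C|v|^2|Jv|$. Therefore
$$\|N\|_J\le C\delta^2t^{-1}\|\eta\|_J,\qquad n(t)\le C\delta^2\|v\|_X .$$
Lemmas 5 and 2(c) now yield
$$\Lambda(T)\le C\epsilon+C\delta\Lambda(T)+C\delta^2\int_1^T\|\eta\|_J\frac{dt}t .$$
For small $\delta$ the middle term can be absorbed. Next apply Lemma 3(a) to $v$, with localized forcing $\mathcal Wv+F$. Together the two bounds give
$$\Lambda(T)+\|\eta(T)\|_J\le C\epsilon+C\delta^2\int_1^T\|\eta\|_J\frac{dt}t .$$
This holds for every $T\le T_*$. Choose $\delta$ so that $C\delta^2\le1/20$. Gronwall's inequality gives
$$\Lambda(T)+\|\eta(T)\|_J\le C\epsilon T^{1/20}. \tag{16}$$
Apply Lemma 2(c) and (16) on dyadic intervals, taking $T$ to be the right endpoint each time. Summation gives
$$\int_{t_0}^{T_*}\|\eta\|_X\,dt+\Big(\int_{t_0}^{T_*}t\|\eta\|_X^2\,dt\Big)^{1/2}\le C\epsilon t_0^{-1/5}. \tag{17}$$
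By (12) and (13), it follows that $\big||z(t)|-|z_0|\big|\le C\epsilon$.

*Step 3: the $H^1$ bound.* Write (10) as
$$\eta_t=i\eta_{xx}+i\mathcal N(\eta)+F_0,\qquad\|F_0\|_{H^1_4}\le C\|\eta\|_X. \tag{18}$$
Let $\mathcal G(s)=\int_0^sG$. The quantity $\mathcal E=\|\eta\|_{H^1}^2-\int\mathcal G(|\eta|^2)\,dx$ is comparable to $\|\eta\|_{H^1}^2$. The energy identity for (18), justified by the usual regularization, is
$$\dot{\mathcal E}=2\operatorname{Re}\int\big(\bar\eta F_0+\bar\eta_x\partial_xF_0-\overline{\mathcal N(\eta)}F_0\big)dx\le C\mathcal E^{1/2}\|\eta\|_X .$$
By (17), $\|\eta\|_{H^1}\le C\epsilon$.

*Step 4: pointwise decay.* Here we follow [13]. Let $a=\mathcal Fe^{-it\partial_x^2}\eta$ and $U_t=\mathcal Fe^{ix^2/4t}\mathcal F^{-1}$. The formula for the free propagator gives
$$\eta=(2it)^{-1/2}e^{ix^2/4t}(U_ta)(x/2t),\qquad\|a\|_{H^1}\le\|\eta\|_J. \tag{19}$$
The operator $U_t$ is unitary on $H^1$. By the Cauchy–Schwarz inequality,
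$$\|(U_t^{\pm1}-1)f\|_\infty\le C\big\|\langle x\rangle^{-1}(e^{ix^2/4t}-1)\big\|_2\|f\|_{H^1}\le Ct^{-1/4}\|f\|_{H^1}. \tag{20}$$
The cubic part of (18) contributes $\frac{i\sigma}{2t}U_t^{-1}(|U_ta|^2U_ta)$ to $a_t$. The rest of $\mathcal N(\eta)$ has $L^1$ norm at most $C\|\eta\|_2^2\|\eta\|_\infty^3\le C\epsilon^2t^{-3/2}$. Hence (16) and (20) give
$$a_t=\frac{i\sigma}{2t}|a|^2a+b,\qquad\|b\|_\infty\le C\epsilon t^{-11/10}+C\|\eta\|_X. \tag{21}$$
The first term on the right does not change $|a|$, and the second is integrable by (17). Thus $\|a\|_\infty\le C\epsilon$. By (16), (19) and (20), $t^{1/2}\|\eta\|_\infty\le C\epsilon$.

We have improved (14) to $\epsilon_0+C\epsilon$, which is below $\delta/2$ if $\epsilon_0$ is small. By continuity, the solution is global, and (4), (16) and (17) hold for all time.

*Step 5: asymptotics.* By (12) and (17),
$$\int_t^\infty s|r(s)|\,ds\le C\epsilon^2t^{-2/5}.$$
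So $|z(t)|$ converges, and $E[z(t)]$ has a limit $\mu_+$. The calculation leading to (15) bounds the variation of $e^{-i\mu_+t}z$ on $[t,\infty)$ by $C\epsilon^2t^{-2/5}$. This proves (5).

Put $\Theta=\frac\sigma2\int_1^t|a|^2\,ds/s$. By (17) and (21), $e^{-i\Theta}a$ converges uniformly to a limit $\tilde a$, with error $O(\epsilon t^{-1/10})$. Then $\Theta-\frac\sigma2|\tilde a|^2\log t$ converges to a limit $\Theta_+$, with error $O(\epsilon^2t^{-1/10})$. Taking $a_+=e^{i\Theta_+}\tilde a$ and using (19) and (20) gives (6). $\Box$

## 5. Single-hump potentials

We now verify both assumptions at the linear mode of an explicit class of potentials.

**Theorem 2.** *In (2), let $g=g_0+h$, where $g_0>0$ and $h$ is a nonzero real Schwartz function with $xh'(x)\le0$. Suppose that, for both signs,*
$$\gamma_\pm:=\frac12\Big(\int_{\pm x>0}h\,dx\Big)^2+2g_0\int_{\pm x>0}|x|h\,dx<1. \tag{22}$$
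*Then $L$ has exactly one eigenvalue $\mu_0$. It is positive, and $(0,\mu_0)$ satisfies Assumptions 1 and 2. For every $G$, a soliton family bifurcates from this mode, with*
$$E[z]=\mu_0+c\sigma|z|^2+O(|z|^4),\qquad c>0.$$
*Its small members are asymptotically stable, and every solution with small initial data in $\Sigma$ satisfies (4)–(6).*

*Proof.* At $\psi_*=0$ the operator $\mathcal H$ is diagonal. So it suffices to study nonzero solutions of
$$L\psi=\kappa^2\psi,\qquad\psi\sim c_\pm e^{-\kappa|x|}\quad(x\to\pm\infty),\qquad\operatorname{Re}\kappa\ge0,$$
where $c_\pm\neq0$. We must show that they exist for exactly one $\kappa$, that this $\kappa$ is positive, and that $\int\psi^2\ne0$. The last condition is algebraic simplicity.

Put $k^2=\kappa^2+g_0^2$ with $\operatorname{Re}k\ge0$. The equation becomes $(\partial_x-ig)(\partial_x+ig)\psi=k^2\psi$.

*Case 1: $\kappa=i\xi$ with $0<|\xi|\le g_0$.* Here $k^2$ is real, so $|\psi'+ig\psi|^2-k^2|\psi|^2$ is constant. This is the linear form of the constant of motion in [1, 3]. Its limits at $\pm\infty$ are $2|c_\pm|^2\xi(\xi\mp g_0)$. One is positive and the other is not, so this case cannot occur.

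In the other cases $k\ne0$. Set
$$\chi=(\psi'+ig\psi)/k,\qquad u_1=\psi+\chi,\qquad u_2=-i(\psi-\chi).$$
Then $\psi=(u_1+iu_2)/2$, and $u$ solves the Zakharov–Shabat system
$$u_1'=ku_1+gu_2,\qquad u_2'=-gu_1-ku_2 .$$
We use the argument of Klaus and Shaw [19], which was extended to nonzero backgrounds in [20]. With $\rho=\operatorname{Re}(u_1\bar u_2)$,
$$\begin{aligned}(|u_1|^2)'&=2(\operatorname{Re}k)|u_1|^2+2g\rho,\\ (|u_2|^2)'&=-2(\operatorname{Re}k)|u_2|^2-2g\rho,\\ \big(\operatorname{Im}(u_1\bar u_2)\big)'&=2(\operatorname{Im}k)\rho.\end{aligned} \tag{23}$$
Divide the first two identities by $g$ and integrate by parts over $(0,l)$ and $(-l,0)$ respectively. Since $xg'\le0$,
$$2\int_{-l}^l\rho\,dx\le\frac{|u_1(l)|^2}{g(l)}+\frac{|u_2(-l)|^2}{g(-l)}-\frac{|u(0)|^2}{g(0)}. \tag{24}$$

*Case 2: $\kappa=i\xi$ with $|\xi|>g_0$.* Take $k=i\nu$ with $\nu\xi>0$. Asymptotically, $u_2=-i(\nu+\xi)u_1/g_0$ at $+\infty$ and $u_1=-i(\nu+\xi)u_2/g_0$ at $-\infty$. Let
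$$I=\big(|u_1(+\infty)|^2+|u_2(-\infty)|^2\big)/g_0 .$$
The last identity in (23) gives $2\int_{-l}^l\rho\to(1+\xi/\nu)I$. By (24) this limit is less than $I$, a contradiction.

If $\operatorname{Re}\kappa>0$, then (24) gives $\int\rho<0$, and (23) forces $\operatorname{Im}k=0$. So only $\kappa\ge0$ remains, that is, real $k\ge g_0$.

For such $k$ we may take $u$ real. The functions $p=u_1-u_2$ and $q=u_1+u_2$ satisfy
$$p'=(g+k)q,\qquad q'=(k-g)p .$$
Thus $T_kp=0$, where $T_k$ is the self-adjoint differential operator with form
$$\mathfrak t_k[f]=\int\Big(\frac{|f'|^2}{g+k}+(k-g)|f|^2\Big)dx .$$
For $y$ between $0$ and $x$ we have $g(y)\ge g(x)$, and therefore
$$(g(x)-k)_+(g(y)+k)\le h(x)(h(y)+2g_0).$$
If $f(0)=0$, the Cauchy–Schwarz inequality gives, for $x>0$,
$$|f(x)|^2\le\int_0^x(g+k)\,dy\int_0^\infty\frac{|f'|^2}{g+k}\,dy,$$
and similarly for $x<0$. Combining these bounds,
$$\mathfrak t_k[f]\ge(1-\max\gamma_\pm)\int\frac{|f'|^2}{g+k}\,dx\qquad\text{if }f(0)=0,\ f'\in L^2. \tag{25}$$

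*Case 3: $\kappa=0$.* Here $p$ is bounded, and $q=(1+i)(\psi'+ih\psi)/g_0$ decays rapidly. Since $q'=-hp$, we get $\int hp=0$. As $h\ge0$ and $h\not\equiv0$, the function $p$ has a zero $x_0$.

Let $f=p$ on a half-line that starts at $x_0$ and does not contain $0$ in its interior, and let $f=0$ elsewhere. Then $f(0)=0$, and integration by parts gives $\mathfrak t_{g_0}[f]=0$. By (25), $f=0$. Hence $u=0$, a contradiction.

*Case 4: $\kappa>0$.* The essential spectrum of $T_k$ begins at $k-g_0>0$. By (25), the form is positive on a subspace of codimension one, so $T_k$ has at most one nonpositive eigenvalue. Hence a solution exists exactly when $\lambda(k)=\inf\operatorname{spec}T_k$ vanishes.

The function $\lambda$ is continuous. Wide cutoff functions show that $\lambda(g_0)<0$, and clearly $\lambda(k)>0$ for $k>\max g$. At any zero of $\lambda$, first-order perturbation theory and (24) give
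$$\lambda'(k)\int p^2=\int(p^2-q^2)=-4\int u_1u_2>0 .$$
So $\lambda$ has exactly one zero. At that zero, $\operatorname{Im}\int\psi^2=\frac12\int u_1u_2\ne0$. This verifies Assumptions 1 and 2, and Lemma 1 and Theorem 1 apply.

It remains to show that $c>0$. The ground state $p$ has no zeros, and $y=q/p$ solves $y'=k-g-(g+k)y^2$. Its limits at $\pm\infty$ are $\mp\kappa/(k+g_0)$, which lie in $(-1,1)$. Also $y'=-2g<0$ wherever $y=\pm1$. Hence $|y|<1$ everywhere, which means $u_1u_2<0$.

By (8), $c$ is a positive multiple of $\int|\psi|^2\psi^2/\int\psi^2$. This ratio is real by Lemma 1 with $G(s)=s$. It therefore equals the ratio of imaginary parts, $\int|\psi|^2u_1u_2/\int u_1u_2$, which is positive. $\Box$

**Example 1.** Let $0<g_0\le1/4$, and let $h$ be any nonzero Schwartz function with $xh'\le0$ and $h\le e^{-|x|}$. Then $\gamma_\pm<\frac12+2g_0\le1$, so Theorem 2 applies to
$$V=h^2+2g_0h+ih'$$
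with focusing or defocusing cubic nonlinearity, and with saturable nonlinearity. Unless $h$ is even about some point, $V$ is not $\mathcal{PT}$-symmetric about any point. The peak gain and loss, $\max|h'|$, can be arbitrarily large.

## 6. Summary and discussion

We have shown that soliton families in localized complex potentials are nonlinearly stable under Assumptions 1 and 2. Nearby solutions converge to a member of the family, at explicit rates. This answers the question in [5] when internal modes and resonances are absent. For the non-$\mathcal{PT}$-symmetric potentials of Theorem 2 the result is unconditional: the bifurcation studied in [1] is exact, and the resulting family describes the long-time behavior of every small solution.

The special form of the potential is used only to produce the family and to check the spectrum. Once the propagation constant is real along a family, the modulation equation is quadratic in the radiation. Dispersion then takes the place of the missing conservation laws.

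Two cases lie outside our results. First, if $g$ itself decays, as in the examples of [1], then $\exp(-i\int g)$ is a bounded solution of $L\psi=0$, and Assumption 2 fails at zero amplitude. Theorem 1 still applies to any nonzero soliton that satisfies its assumptions, but we have not verified them for $g_0=0$. The methods of [11] for edge resonances may be useful there. Second, we have excluded undamped internal modes, whose radiation damping or growth in the presence of gain and loss remains to be determined.
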